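\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\UU{{\rm U}(2,1)}
\def\PU{{\rm PU}(2,1)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A direct computation of Burns-Epstein invariants]{A direct computation of the Burns-Epstein invariants of spherical CR Seifert homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Khoi's variation formula for the Chern-Simons invariant and of his formula for the Burns-Epstein invariant, modulo an integer, of a spherical CR Seifert fibered homology sphere. For the second formula we do not deform the holonomy representation. We put the flat connection in a gauge in which its component along the Seifert fibers is one constant matrix, and apply Stokes' theorem once.
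\end{abstract}
\maketitle

\section{Introduction}

Burns and Epstein \cite{be} attach a real number $\mu(M)$ to each closed strictly pseudoconvex CR 3-manifold $M$ with trivial holomorphic tangent bundle. Khoi \cite{khoi} observes that for a spherical CR homology sphere this number is congruent modulo $\Z$ to $-cs(\rho)$. Here $cs$ is the Chern-Simons invariant and $\rho$ is the holonomy representation, lifted to the universal covering group $G$ of $\UU$. He then proves two theorems about $cs$. The first \cite[Theorem 5.1]{khoi} gives its variation along a path of flat connections on a manifold bounded by a torus. The second \cite[Theorem 6.1]{khoi}, for which the first is the tool, is a closed formula for $cs(\rho)$ on a Seifert fibered homology sphere $\Sigma(a_1,\dots,a_n)$.

In this paper we prove both theorems, independently of each other and of the lemmas in \cite{khoi}. For the first theorem the saving is modest. It rests on the standard first variation of the Chern-Simons form (see \cite{freed}), and our contribution is only to replace the four matrix computations of \cite{khoi} by one computation with triangular matrices.

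The main simplification is in the second theorem. The proof in \cite{khoi} follows the cut-and-paste method of Kirk and Klassen \cite{kk1,kk2}; see also \cite{auckly,nishi} for compact groups. It deforms $\rho$ to the trivial representation outside an exceptional fiber, follows the boundary holonomy along the way, lifts the deformation to connections in normal form, and corrects for the changes of normal form. Another route, taken by Fintushel and Stern \cite{fs} for ${\rm SU}(2)$ and in \cite{jw,wang} for the related $e$-invariant, passes to a four-dimensional orbifold or to a cobordism with lens spaces. Our proof needs no deformation, no gluing correction and no 4-manifold. Let $a=a_1\cdots a_n$, and let $\xi_j$ be a diagonal logarithm, up to conjugacy, of the holonomy around the $j$-th cone point of the base. We show that the single matrix
$$\Xi=-a(\xi_1+\dots+\xi_n)$$
gives the holonomy along all the fibers, regular and exceptional. Since $G$ is simply connected, there is then a global gauge in which the fiber component of the connection equals $\Xi$. Stokes' theorem gives $cs(\rho)\equiv-\Tr(\Xi^2)/(8\pi^2a)$, which is Khoi's formula.

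Two earlier ideas are close to this argument. Splitting a connection along the Seifert fibers is familiar from the Chern-Simons path integral for compact groups \cite{bw,bt}. In particular, Blau and Thompson \cite[Section 4]{bt} reduce that integral to fields with a constant diagonal fiber component, and the same quadratic term appears in their action. Also, our construction of the gauge is an instance of the principle that a bundle over a 2-orbifold is determined by its isotropy data and its degree; see Furuta and Steer \cite{fst}. What we add is the observation that the flat connection itself can be put in such a gauge, with the explicit constant $\Xi$.

Section 2 fixes conventions and records two identities for flat connections. Section 3 proves the variation formula. The gauge is constructed in Section 4. In Section 5 we deduce the formula for Seifert fibered homology spheres and check it on $\Sigma(2,3,11)$.

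\section{Preliminaries}

Let $G$ be the universal covering group of $\UU$ and let $\exp:\mathfrak u(2,1)\to G$ be its exponential map. We write $\sim$ for conjugacy in $G$, and we omit the wedge in products of matrix-valued forms.

Let $M$ be a closed oriented 3-manifold and $\rho:\pi_1(M)\to G$ a representation. The flat principal bundle $E_\rho=\tilde M\times_\rho G$ is trivial, since $G$ is 2-connected. A section of it is a map $f:\tilde M\to G$ with $f(\gamma m)=\rho(\gamma)f(m)$, and the connection form in this section is the 1-form $A=f^{-1}df$ on $M$. Because $dA=-A^2$, the Chern-Simons form \cite{cs} is
\begin{equation}\label{cs}
CS(A)=\frac1{8\pi^2}\Tr\Big(A\,dA+\frac23A^3\Big)=-\frac1{24\pi^2}\Tr(A^3).
\end{equation}
The class of $\int_MCS(A)$ modulo $\Z$ does not depend on the section. It is the \emph{Chern-Simons invariant} $cs(\rho)$.

If $M$ is a spherical CR homology sphere, its Cartan connection is flat, and the holonomy in $\PU$ lifts to a representation $\rho$ into $G$. With the sign conventions of \cite{khoi}, the Burns-Epstein integrand is then $\Tr(A^3)/24\pi^2$, so that
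\begin{equation}\label{mu}
\mu(M)\equiv-cs(\rho)\mod\Z .
\end{equation}
This is \cite[Proposition 3.1]{khoi}. We use it only to restate our result in CR terms in Corollary \ref{be}.

Both theorems come from differentiating \eqref{cs}.

\begin{lemma}\label{id}
a) If $A=A_t$ is a smooth path of flat connection forms, then
$$8\pi^2\,\partial_tCS(A)=d\Tr(\dot AA).$$

\noindent
b) If $A$ is a flat connection form and $R$ is a vector field such that $A(R)=\Xi$ is constant, then
$$8\pi^2\,\iota_RCS(A)=d\Tr(\Xi A).$$
\end{lemma}

\begin{proof}
We use \eqref{cs} and the graded cyclicity of the trace. In a), the left side is $-\Tr(\dot AA^2)$. Since $d\dot A=-\dot AA-A\dot A$, the right side is
$$\Tr(d\dot A\,A)-\Tr(\dot A\,dA)=-2\Tr(\dot AA^2)+\Tr(\dot AA^2).$$
In b), the left side is $-\Tr(\Xi A^2)=\Tr(\Xi\,dA)$.
\end{proof}

\section{Variation of the Chern-Simons invariant}

Let $X$ be a compact oriented 3-manifold whose boundary is the torus $\R^2/\Z^2$, oriented by $dx\wedge dy$. Put
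$$H=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&1&0\\-1&0&1\\0&1&0\end{pmatrix}.$$
A flat connection form on $X$ is in \emph{normal form}, in the sense of \cite{khoi}, if near $\partial X$ it equals $P\,dx+Q\,dy$, where the constant matrices $P,Q$ are of one of the following types. All parameters are real.
$$\begin{array}{lll}
 & P & Q\\[2pt]
\text{(I)} & 2\pi i\diag(\alpha_1,\alpha_2,\alpha_3) & 2\pi i\diag(\beta_1,\beta_2,\beta_3)\\[2pt]
\text{(II)} & 2\pi i\diag(\theta_1,\theta_2,\theta_2)+uH & 2\pi i\diag(\tau_1,\tau_2,\tau_2)+vH\\[2pt]
\text{(III.1)} & 2\pi i\alpha I+uK+ipK^2 & 2\pi i\beta I+vK+iqK^2\\[2pt]
\text{(III.2)} & 2\pi i\diag(\theta_1,\theta_2,\theta_1)+ipK^2\quad & 2\pi i\diag(\tau_1,\tau_2,\tau_1)+iqK^2
\end{array}$$
These are the elliptic type, the loxodromic type and the two parabolic types. For functions $\phi,\psi$ on $[0,1]$ we write
$$\langle\phi,\psi\rangle=\frac12\int_0^1(\phi\dot\psi-\dot\phi\psi)\,dt.$$

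\begin{theorem}[{\cite[Theorem 5.1]{khoi}}]\label{var}
Let $A_t$, $0\le t\le1$, be a piecewise smooth path of flat connection forms on $X$ in normal form of one of the four types. Then $\int_XCS(A_1)-\int_XCS(A_0)$ equals
$$\begin{array}{ll}
\langle\alpha_1,\beta_1\rangle+\langle\alpha_2,\beta_2\rangle+\langle\alpha_3,\beta_3\rangle & \text{for type {\rm (I)}},\\[3pt]
\langle\theta_1,\tau_1\rangle+2\langle\theta_2,\tau_2\rangle-\frac1{2\pi^2}\langle u,v\rangle\quad & \text{for type {\rm (II)}},\\[3pt]
3\langle\alpha,\beta\rangle & \text{for type {\rm (III.1)}},\\[3pt]
2\langle\theta_1,\tau_1\rangle+\langle\theta_2,\tau_2\rangle & \text{for type {\rm (III.2)}}.
\end{array}$$
\end{theorem}

\begin{proof}
By Lemma \ref{id}a) and Stokes' theorem,
$$8\pi^2\frac{d}{dt}\int_XCS(A_t)=\int_{\partial X}\Tr(\dot A_tA_t)=\Tr(\dot PQ-P\dot Q).$$
Hence, if $P$ and $Q$ are upper triangular in a fixed basis, with diagonal entries $2\pi i\phi_k$ and $2\pi i\psi_k$, the difference in question is $\sum_k\langle\phi_k,\psi_k\rangle$.

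For type (I) take the standard basis. For type (II) take $e_1$, $e_2+e_3$, $e_2-e_3$, in which $H=\diag(0,1,-1)$. For the parabolic types take $e_1+e_3$, $e_2$, $e_3$, in which $K$ is strictly upper triangular. The four triples $(\phi_k)$ are
$$(\alpha_1,\alpha_2,\alpha_3),\quad
\Big(\theta_1,\ \theta_2+\frac u{2\pi i},\ \theta_2-\frac u{2\pi i}\Big),\quad
(\alpha,\alpha,\alpha),\quad(\theta_1,\theta_2,\theta_1),$$
and likewise for $(\psi_k)$. This gives the four formulas.
\end{proof}

\section{A normal form along the Seifert fibers}

Let $a_1,\dots,a_n>1$ be pairwise coprime, put $a=a_1\cdots a_n$, and choose integers $b_j$ with
\begin{equation}\label{euler}
\sum_{j=1}^n\frac{b_j}{a_j}=\frac1a.
\end{equation}
Let $F$ be an oriented 2-sphere with $n$ open discs removed, with oriented boundary circles $x_1,\dots,x_n$. Let $Y=F\times\R/\Z$, and let $h$ be the class of the circle factor. The homology sphere $\Sigma=\Sigma(a_1,\dots,a_n)$ is obtained from $Y$ by attaching solid tori $N_j$ with meridians $x_j^{a_j}h^{b_j}$. Thus
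$$\pi_1(\Sigma)=\langle x_1,\dots,x_n,h\mid h\text{ central},\ x_j^{a_j}h^{b_j}=1,\ x_1\cdots x_n=1\rangle.$$
We orient $\Sigma$ by the product orientation of $Y$, which agrees with the orientation used in \cite{khoi}.

To make the gluing explicit, put $c_j=\sum_{k\ne j}ab_k/(a_ja_k)\in\Z$, so that $a_jc_j+b_ja/a_j=1$. Let $(x,y)\in\R^2/\Z^2$ be the product coordinates on the $j$-th boundary torus $T_j$ of $Y$. Then $N_j=D^2\times\R/\Z$, with coordinates $(w,\ell)$, is attached by
\begin{equation}\label{glue}
w=e^{2\pi i(c_jx+ay/a_j)},\qquad \ell=a_jy-b_jx.
\end{equation}
The core of $N_j$ is homotopic to the curve $w=1$, whose class is
$$\lambda_j=x_j^{-a/a_j}h^{c_j}.$$

Now let $\rho:\pi_1(\Sigma)\to G$ be a representation such that $z=\rho(h)$ is central in $G$. By Schur's lemma this holds whenever $\rho$ is irreducible. The image of $\rho(x_j)$ in $\UU$ has a scalar power. It is therefore conjugate into the maximal compact subgroup ${\rm U}(2)\times{\rm U}(1)$, and hence into the diagonal torus. This torus carries $\pi_1(\UU)$, so its preimage in $G$ is connected. Consequently
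\begin{equation}\label{xi}
\rho(x_j)\sim\exp\xi_j,\qquad \xi_j=2\pi i\diag(p_j,q_j,r_j),
\end{equation}
for some real numbers $p_j,q_j,r_j$. These are the parameters of \cite[Section 6]{khoi}. We fix any choice of them and put
$$\Xi=-a(\xi_1+\dots+\xi_n).$$

\begin{lemma}\label{log}
We have $\exp\Xi=\rho(h)$ and $\exp(\Xi/a_j)\sim\rho(\lambda_j)$ for every $j$.
\end{lemma}

\begin{proof}
Since $z$ is central, the relation $x_k^{a_k}h^{b_k}=1$ gives $\exp(-a_k\xi_k)=z^{b_k}$. The $\xi_k$ commute, so
$$\exp\Xi=\prod_kz^{ab_k/a_k}=z,\qquad
\exp(\Xi/a_j)=(\exp\xi_j)^{-a/a_j}z^{c_j}\sim\rho(\lambda_j).$$
\end{proof}

\begin{prop}\label{gauge}
The bundle $E_\rho$ has a smooth section over $\Sigma$ whose connection form $A$ satisfies
$$A=\frac{\Xi}{a_j}\,d\ell\ \text{ on each }N_j,\qquad A(\partial_y)=\Xi\ \text{ on }Y.$$
\end{prop}

\begin{proof}
Enlarge $N_j$ by a collar of $T_j$ in $Y$ which is a union of fibers, and extend $\ell$ to it by \eqref{glue}. The flat connection $(\Xi/a_j)\,d\ell$ on this solid torus has holonomy $\exp(\Xi/a_j)\sim\rho(\lambda_j)$. Flat bundles with conjugate holonomy are isomorphic, so $E_\rho$ has a section $s_j$ there with this connection form. On the collar it satisfies $A(\partial_y)=\Xi$.

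Restrict the sections $s_j$ to the surface $F\times\{0\}$. As $G$ is connected and simply connected, there is no obstruction to extending a section over a surface. So there is a smooth section $\sigma$ over $F\times\{0\}$ which agrees with the $s_j$ near the boundary.

Along the fiber over $m\in F$, the condition $A(\partial_y)=\Xi$ is an ordinary differential equation for the section. Its unique solution with initial value $\sigma(m)$ is
$$s(m,y)=\Pi_y(\sigma(m))\cdot\exp(y\Xi),$$
where $\Pi_y$ is parallel transport along the fiber for time $y$. Now $\Pi_1$ is multiplication by the central element $z^{-1}$, because $[h\tilde m,g]=[\tilde m,z^{-1}g]$ in $\tilde\Sigma\times_\rho G$. Since $\exp\Xi=z$, the map $s$ has period 1 in $y$ and is a smooth section over $Y$. By uniqueness it agrees with $s_j$ near $T_j$. Together, $s$ and the $s_j$ form the required section.
\end{proof}

\section{Applications}

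We keep the notation of Section 4.

\begin{theorem}[{\cite[Theorem 6.1]{khoi}}]\label{sf}
Let $\rho:\pi_1(\Sigma)\to G$ be irreducible or, more generally, let $\rho(h)$ be central. With $p_j,q_j,r_j$ as in \eqref{xi},
$$cs(\rho)\equiv\frac a2\bigg(\Big(\sum_{j=1}^np_j\Big)^2+\Big(\sum_{j=1}^nq_j\Big)^2+\Big(\sum_{j=1}^nr_j\Big)^2\bigg)\mod\Z.$$
\end{theorem}

\begin{proof}
Take $A$ as in Proposition \ref{gauge}. On $N_j$ we have $A^3=0$, so $CS(A)=0$. On $Y$, Lemma \ref{id}b) gives
$$8\pi^2CS(A)=8\pi^2\,dy\wedge\iota_{\partial_y}CS(A)=d\big(\Tr(\Xi A)\wedge dy\big).$$
On $T_j$ we have $A=\Xi\,(dy-\frac{b_j}{a_j}dx)$ by \eqref{glue}. Stokes' theorem and \eqref{euler} now give
$$8\pi^2\int_\Sigma CS(A)=\sum_j\int_{T_j}\Tr(\Xi A)\wedge dy=-\Tr(\Xi^2)\sum_j\frac{b_j}{a_j}=-\frac{\Tr(\Xi^2)}a.$$
It remains to substitute $\Xi=-2\pi ia\diag(\sum p_j,\sum q_j,\sum r_j)$.
\end{proof}

Combining the theorem with \eqref{mu}, we obtain the CR statement.

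\begin{corollary}\label{be}
For a spherical CR structure on $\Sigma$ with irreducible holonomy, $-\mu(\Sigma)$ is congruent modulo $\Z$ to the right side of the formula in Theorem \ref{sf}.
\end{corollary}

As an example, take $\Sigma(2,3,11)$ with $(b_1,b_2,b_3)=(-1,1,2)$. Five irreducible representations are listed in \cite[Section 6]{khoi}. For the first, third and fifth we may choose the following parameters.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{ccccc}
(p_1,q_1,r_1)&(p_2,q_2,r_2)&(p_3,q_3,r_3)&-\Xi/2\pi i&cs(\rho)\\ \hline
(0,\frac12,-\frac12)&(0,-\frac13,\frac13)&(\frac6{11},-\frac8{11},\frac2{11})&\diag(36,-37,1)&\frac{13}{66}\\
(-\frac12,-\frac12,1)&(0,\frac23,-\frac23)&(-\frac2{11},\frac6{11},-\frac4{11})&\diag(-45,47,-2)&\frac7{66}\\
(\frac12,-\frac12,0)&(\frac13,-\frac13,0)&(-\frac1{11},\frac1{11},0)&\diag(49,-49,0)&\frac{25}{66}
\end{array}$$
For the second and fourth we change the signs of the parameters in the first two rows, which does not affect $cs(\rho)$. All five values agree with those found in \cite{khoi}.

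\begin{remark}
The proof of Theorem \ref{sf} applies to any connected, simply connected Lie group whose Lie algebra is given as an algebra of complex matrices. If $\rho(h)$ is central and $\rho(x_j)\sim\exp\xi_j$ with commuting $\xi_j$, it shows that
$$cs(\rho)\equiv-\frac a{8\pi^2}\Tr\big((\xi_1+\dots+\xi_n)^2\big)\mod\Z.$$
For ${\rm SU}(2)$ and $\xi_j=\pi i(l_j/a_j)\diag(1,-1)$ this is, up to the choice of orientation, the value $e^2/4a$ with $e=\sum_jl_ja/a_j$ known from \cite{fs,kk1}.
\end{remark}

\end{document}
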